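\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pH}{{}^{\rm p}\mathcal{H}}
\newcommand{\Sw}{\operatorname{Sw}}

\begin{document}

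\title{On a polar formula for the Euler--Poincar\'e characteristic
and its computation in polynomial space in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Euler--Poincar\'e characteristic of a complex variety is an
alternating sum of numbers of critical points, and it can be computed
from the equations in polynomial space. In characteristic $p>0$, wild
ramification invalidates such formulas. We prove that the $\ell$-adic
Euler--Poincar\'e characteristic of an arbitrary variety over a
finitely generated field of characteristic $p$ is nevertheless
computable in polynomial space, with $p$ part of the input. For a fixed
number of variables it is computable in deterministic time polynomial
in the degree, the number of equations and $\log p$. The main step is a
polar formula which holds as soon as $p$ exceeds an explicit bound. As
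an application, we obtain the same results for degrees of
$L$-functions of exponential sums and for Swan conductors.
\end{abstract}

\section{Introduction}
\noindent
The Euler--Poincar\'e characteristic of a smooth affine complex variety
differs from that of a general hyperplane section, up to sign, by the
number of critical points of a general linear function. Formulas of
this type are due to A.~Dimca and S.~Papadima \cite{DP} and to J.~Seade,
M.~Tib\u ar and A.~Verjovsky \cite{STV}. We refer to them as polar
formulas. P.~Aluffi based an algorithm on a related formula in
\cite{Al}. P.~B\"urgisser, F.~Cucker and M.~Lotz showed in \cite{BCL}
that computing the Euler--Poincar\'e characteristic of a complex variety
reduces to counting solutions of polynomial systems. In particular, for
integer coefficients it can be done in polynomial space.

It is natural to ask whether the same bound holds in characteristic
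$p>0$. There the polar formulas fail. The contribution of wild
ramification is described by the Swan class of K.~Kato and T.~Saito
\cite{KS} and by the characteristic cycle of T.~Saito \cite{Sa}, but
these constructions come with no bound on the cost of a computation.
D.~Madore and F.~Orgogozo proved in \cite{MO} that \'etale cohomology
modulo $\ell$ is computable. J.~Jin gave in \cite{Ji} a primitive
recursive algorithm for the Euler--Poincar\'e characteristic. Over a
finite field one may also compute the whole zeta function, by the
algorithms of A.~Lauder and D.~Wan \cite{LW} or of D.~Harvey \cite{Ha}.
Their running time is exponential in $\log p$, even for a fixed number
of variables. We know of no better bounds for arbitrary varieties.

In this paper we answer the question affirmatively. Let $X$ be the
closed subscheme of $\bA^n$ over $\bF_p(t_1,\dots,t_m)$ defined by $s$
polynomials of total degree at most $d$ in all $N=m+n$ variables.
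Nothing is assumed on $p$ or on the singularities of $X$. We prove in
Theorem \ref{main} that $\chi(X)$ is computable deterministically in
time
$$(d+s)^{O(N^3)}(\log p)^{O(1)},$$
and also in work space polynomial in $N$, $\log(d+s)$ and $\log\log p$.
Other finitely generated fields are treated in Corollary \ref{fields}.
Thus, for a fixed number of variables, the degree of the zeta function
of a variety over $\bF_q$ is computable in time polynomial in $d$, $s$
and $\log q$. For the zeta function itself no such algorithm is known.

The geometric input is Theorem \ref{polar}. It states that the polar
formula holds in characteristic $p$ if $p$ is larger than four times
the absolute values of the Euler--Poincar\'e characteristics of the
variety and of its first two general linear sections. Spreading out
from characteristic $0$ gives the formula for all sufficiently large
$p$, but we need a threshold which is polynomial in the degree. The
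difficulty lies on the boundary at infinity, which is arbitrarily
singular. Using A.~Beilinson's theory of the singular support
\cite{Be}, we show that a contribution from the boundary would force a
divisor of degree less than $p$ in the dual projective space to project
inseparably from a point.

Below the threshold, $p$ is small enough for $p$-adic point counting.
Here we use the trace formula of \cite{Ha}, which goes back to Dwork,
and evaluate it in parallel. The parameters $t_i$ are removed by
majority votes over a finite field. In Section 5 we apply the theorem
to exponential sums and Swan conductors. We do not prove a matching
lower bound; see Remark \ref{lower}.

\begin{notation}
All fields have characteristic $p>0$, and $\ell$ is a prime different
from $p$. For a separated scheme $X$ of finite type over a field $k$ we
put
$$\chi(X)=\sum_i(-1)^i\dim H^i_c(X_{\bar k},\bQ_\ell),\qquad
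\sigma(X)=\sum_i\dim H^i_c(X_{\bar k},\bQ_\ell).$$
We use the following standard properties of $\chi$. It is independent
of $\ell$, may be computed with coefficients in $\bF_\ell$, is additive
in stratifications, is multiplicative in products and is constructible
in families. The word \emph{general} means ``in a suitable dense open
subset''. We write $V(g_1,\dots,g_s)$ for the affine scheme defined by
polynomials $g_1,\dots,g_s$, and $\pH^i$ for perverse cohomology.
Logarithms are to the base $2$.
\end{notation}

\section{Review of Betti numbers, the Radon transform etc.}
\subsection{Betti numbers and families over a line}
Let $X\subset\bA^r$ be defined by $s\ge1$ polynomials of degree at most
$\delta\ge1$. By N.~Katz \cite[Corollary of Theorem 1]{Ka}, we have
\begin{equation}\label{katz}
\sigma(X)\le 6\cdot2^s(s\delta+3)^{r+1}.
\end{equation}
We denote the bound for $s=1$ by $B(r,\delta)=12(\delta+3)^{r+1}$.

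Let $C$ be a smooth connected curve over an algebraically closed field,
with generic point $\eta$ and smooth compactification $\bar C$. For a
constructible complex $\cG$ on $C$, the Grothendieck--Ogg--Shafarevich
formula reads
\begin{equation}\label{gos}
\chi_c(C,\cG)=\chi(C)\chi(\cG_{\bar\eta})
+\sum_{c\in C}\bigl(\chi(\cG_c)-\chi(\cG_{\bar\eta})\bigr)
-\sum_{c\in\bar C}\sum_i(-1)^i\Sw_c\cH^i(\cG)_{\bar\eta}.
\end{equation}
Estimates like the next one are used systematically in \cite{SFFK}.

\begin{lemma}\label{line}
Let $\varphi:Y\to\bA^1$ be a separated morphism of finite type over an
algebraically closed field $k$. We put $b=\sigma(Y)+\sigma(Y_\eta)$.
\\1. We have $\chi(Y_c)=\chi(Y_\eta)$ for all but at most $b$ elements
$c\in k$.
\\2. We have $\Sw_cH^i_c(Y_{\bar\eta},\bQ_\ell)\le b$ for all $i$ and
all $c\in\bP^1(k)$.
\end{lemma}
\begin{proof}
Put $\cP^i=\pH^i(R\varphi_!\bQ_\ell)$. Its generic stalk is
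$W_i=H^{i-1}_c(Y_{\bar\eta},\bQ_\ell)$, placed in degree $-1$. The
stalks of $\cH^{-1}(\cP^i)$ inject into $W_i$. Hence the integers
$\nu_{i,c}=\dim W_i+\chi(\cP^i_c)$ are non-negative. By (\ref{gos}),
$$\sum_{c\in\bA^1}\nu_{i,c}+\sum_{c\in\bP^1}\Sw_cW_i
=\chi_c(\bA^1,\cP^i)+\dim W_i.$$
The groups $H^j_c(\bA^1,\cP^i)$ vanish for $j\ne0,1$, so the perverse
Leray spectral sequence degenerates. The sum over $i$ of the right hand
sides is therefore at most $b$. This gives 2. It also gives 1, because
$\chi(Y_c)-\chi(Y_\eta)=\sum_i(-1)^i\nu_{i,c}$.
\end{proof}

\subsection{Singular support and the Radon transform}
In this subsection $k$ is algebraically closed and $\La=\bF_\ell$. A
constructible complex $\cF$ of $\La$-modules on a smooth variety $X$
has a singular support $SS(\cF)$, which is a closed conical subset of
$T^*X$. We need the following properties from \cite{Be} and
\cite[Section 4]{Sa}.
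\begin{itemize}
\item[(a)] In a distinguished triangle, the singular support of each
term is contained in the union of those of the other two.
\item[(b)] A locally constant sheaf on a smooth closed subscheme $Z$,
with non-zero stalks, has singular support the conormal bundle
$T^*_ZX$.
\item[(c)] Let $D$ be a smooth divisor and $\cL$ a locally constant
sheaf on $X\setminus D$, tamely ramified along $D$. Its extension by
zero has singular support contained in $T^*_XX\cup T^*_DX$.
\end{itemize}

Let $\bP=\bP^r$ with $r\ge2$, let $\bP^\vee$ be the space of
hyperplanes and let $Q=\{(x,H)\mid x\in H\}$. We denote the projections
by $\pi:Q\to\bP$ and $\pi^\vee:Q\to\bP^\vee$. The variety $Q$ is the
space of lines in $T^*\bP$: the point $(x,H)$ is the conormal line of
$H$ at $x$. It is also the space of lines in $T^*\bP^\vee$: the point
$(x,H)$ is the conormal line at $H$ of the hyperplane
$x^\vee=\{H'\mid x\in H'\}$. A closed conical subset $C$ of either
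cotangent bundle thus defines a closed subset $\bP(C)\subset Q$. The
Radon transform of a complex $\cF$ on $\bP$ is
$\cR\cF=R\pi^\vee_*\pi^*\cF[r-1]$.

\begin{theorem}{\rm(\cite[Section 3]{Be}; see also
\cite[Section 3]{Sa})}\label{beil}
We have $\bP(SS(\cF))=\bP(SS(\cR\cF))$ in $Q$. Outside this closed
subset, $\pi^\vee$ is universally locally acyclic relatively to
$\pi^*\cF$.
\end{theorem}

The following lemma is well known (cf.\ \cite{Br}, \cite{Ka}). We
include the proof because we need finite coefficients.

\begin{lemma}\label{lef}
1. If $\cF$ is perverse, then $\pH^i(\cR\cF)$ is constant for $i\ne0$.
\\2. Let $V\subset\bA^r$ be a smooth closed subscheme of pure dimension
$e$. For a general hyperplane $H$, we have
$\dim H^e_c(V,\La)\le|\chi(V)-\chi(V\cap H)|$.
\end{lemma}
\begin{proof}
1. The projection $u:(\bP\times\bP^\vee)\setminus Q\to\bP^\vee$ is
affine, and $\cF'={\rm pr}_1^*\cF[r]$ is perverse. By Artin's theorem,
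$Ru_!\cF'$ lies in perverse degrees $\ge0$. The triangle
$$Ru_!\cF'\longrightarrow R\Gamma(\bP,\cF)_{\bP^\vee}[r]
\longrightarrow\cR\cF[1]\longrightarrow$$
gives the claim for $i<0$. The case $i>0$ follows, since $\cR$ commutes
with duality up to a twist.

2. The immersion $j:V\to\bP$ is affine, so $\cF=Rj_*\La[e]$ is
perverse. A general stalk of $Ru_!\cF'$ lies in degrees $\ge-r$. This
means that $H^i_c(\bP\setminus H,\cF)=0$ for $i<0$ and general $H$. By
smooth base change for $\pi$ and Deligne's generic base change theorem,
$\cF|_H$ is the direct image of the constant complex $\La[e]$ on
$V\cap H$ for general $H$. Hence the relative cohomology
$H^i(V,V\cap H;\La)$ vanishes for $i<e$.

The schemes $V$ and $V\cap H$ are smooth and affine, of dimensions $e$
and $e-1$. So the relative cohomology vanishes for $i>e$ as well, and in
degree $e$ it surjects onto $H^e(V,\La)$. Its dimension is
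$|\chi(V)-\chi(V\cap H)|$, and Poincar\'e duality finishes the proof.
\end{proof}

\subsection{Parallel computation}\label{parallel}
We obtain the time bound and the space bound together, from a bound for
parallel computation.

\begin{definition}
Let $S\ge2$ be a function of the numerical parameters of a problem. We
say that the answer is \emph{computable within size $S$} if it is
computed by Boolean circuits with $S^{O(1)}$ gates and depth
$(\log S)^{O(1)}$, constructible in space $O(\log S)$. All implied
constants are absolute.
\end{definition}

Such an answer is computable in deterministic time $S^{O(1)}$. By
Borodin's theorem \cite{Bo}, it is also computable in work space
$(\log S)^{O(1)}$. One may run $S^{O(1)}$ such computations side by
side, and $(\log S)^{O(1)}$ of them in succession.

We use the following standard facts (\cite{BCP}, \cite{Bk}). Sums,
products, comparisons and divisions with remainder of integers of $S$
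bits are computable within size $S$. Consider square matrices of order
at most $\mu\ge2$ over $\bZ[y_1,\dots,y_\nu]$, whose entries have degree
at most $\mu$ and coefficients of at most $L$ bits. Then the product of
at most $\mu$ such matrices, and the characteristic polynomial of one of
them, are computable within size $\mu^{\nu+1}L$. Computations over
$\bF_p$ are done on lifts to $\bZ$ and reduced at the end. We never
divide in $\bF_p$.

\section{Polar formula}
\subsection{Radon transform of a smooth affine variety}
Let $k$ be algebraically closed and $r\ge2$. Let $U\subset\bA^r$ be a
smooth closed subscheme of pure dimension $e\ge1$. We denote by $\chi_i$
the Euler--Poincar\'e characteristic of the intersection of $U$ with $i$
general hyperplanes. We assume that there is an integer $B\ge1$ with
\begin{equation}\label{hyp}
|\chi_0|,\ |\chi_1|,\ |\chi_2|\le B,\qquad p>4B.
\end{equation}

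We are free to choose $\ell$. As in Minkowski's bound for finite linear
groups, we take a prime $\ell$ which generates $(\bZ/p\bZ)^\times$. It
exists by Dirichlet's theorem. The order of $GL_\rho(\bF_\ell)$ is a
power of $\ell$ times $\prod_{i=1}^\rho(\ell^i-1)$, so it is prime to
$p$ for $\rho\le p-2$. Let $j:U\to\bP$ be the immersion, and put
$$\La=\bF_\ell,\qquad\cF=j_!\La[e],\qquad\cG=\cR\cF.$$
The complex $\cF$ is perverse. The stalk of $\cG$ at $H$ is
$R\Gamma_c(U\cap H,\La)[e+r-1]$.

\begin{lemma}\label{divisor}
Under the assumption {\rm(\ref{hyp})}, there are a reduced divisor
$D\subset\bP^\vee$, possibly empty, and a closed subset
$Z\subset\bP^\vee$ of codimension at least $2$ with the following
properties.
\\1. Outside $D\cup Z$, the cohomology sheaves of $\cG$ are locally
constant, with monodromy groups of order prime to $p$.
\\2. Outside $Z$, the divisor $D$ is smooth and $SS(\cG)$ is contained
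in the union of the zero section and the conormal bundle of $D$.
\\3. The degree of $D$ is less than $p$.
\end{lemma}
\begin{proof}
Put $\cK=\pH^0(\cG)$. Consider the closed subset where some cohomology
sheaf of $\cK$ is not locally constant. Let $D$ be the union of its
components of codimension $1$. We choose $Z$ so that it contains the
other components, $D\setminus Z$ is smooth, and the cohomology sheaves
of $\cK|_{D\setminus Z}$ are locally constant.

1. Outside $D\cup Z$ we have $\cK=\cL[r]$ for a locally constant sheaf
$\cL$. By Lemma \ref{lef}.1, the cohomology sheaves of $\cG$ there are
$\cL$ and constant sheaves. The rank $\rho$ of $\cL$ is
$\dim H^{e-1}_c(U\cap H,\La)$ for general $H$. By Bertini's theorem and
Lemma \ref{lef}.2,
$$\rho\le|\chi_1-\chi_2|\le2B\le p-2.$$
Our choice of $\ell$ now gives 1.

2. By 1, the sheaf $\cL$ is tamely ramified along $D\setminus Z$. The
properties (a), (b) and (c) give the required inclusion for $SS(\cK)$.
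By Lemma \ref{lef}.1, it holds for $SS(\cG)$ too.

3. Let $\xi$ be the generic point of a component of $D$. Since $\cK$ is
perverse, $\cK_{\bar\xi}$ lies in degrees $-r$ and $-r+1$, and
$\cH^{-r}(\cK)_{\bar\xi}$ injects into the generic stalk of $\cL$. Put
$$\nu_\xi=\bigl(\rho-\dim\cH^{-r}(\cK)_{\bar\xi}\bigr)
+\dim\cH^{-r+1}(\cK)_{\bar\xi}.$$
Both summands are non-negative. If both were zero, the cohomology
sheaves of $\cK$ would be locally constant near $\xi$. Thus
$\nu_\xi\ge1$. The other perverse cohomology sheaves of $\cG$ are
constant. Hence, at a point $H\notin Z$ of this component,
$\chi(\cG_H)$ exceeds its generic value by $(-1)^{r+1}\nu_\xi$.

Let $L\subset\bP^\vee$ be a general line and $A\subset\bP$ its axis.
The line avoids $Z$ and meets $D$ in $\deg D$ distinct points. The
scheme $\{(x,H)\in U\times L\mid x\in H\}$ is the union of the disjoint
strata $U\setminus A$ and $(U\cap A)\times L$. It follows that
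$\chi(L,\cG)=(-1)^{e+r-1}(\chi_0+\chi_2)$. We apply (\ref{gos}) on $L$.
All Swan conductors vanish by 1, and all jumps have the same sign. We
obtain
$$\deg D\le|\chi_0-2\chi_1+\chi_2|\le4B<p.\qedhere$$
\end{proof}

\subsection{Localization at the critical points}
The \emph{critical scheme} of a function $h$ on $U$ is the zero scheme
of the section $dh$ of $\Omega^1_U$.

\begin{theorem}[the polar formula]\label{polar}
Assume {\rm(\ref{hyp})}. For a general linear form $h$, the critical
scheme of $h|_U$ is finite, and its length $\alpha$ satisfies
$$\chi_0-\chi_1=(-1)^e\alpha.$$
\end{theorem}
\begin{proof}
Let $o\in\bP^\vee$ be the hyperplane at infinity. A non-zero linear form
$h$ determines a line $L$ through $o$. The points $c$ of
$L\setminus\{o\}=\bA^1$ are the hyperplanes $h=c$.

We first show that, for general $h$, the affine line $L\setminus\{o\}$
avoids $Z$ and meets $D$ transversally. Consider the projection
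$\bP^\vee\setminus\{o\}\to\bP^{r-1}$ from $o$. The image of $Z$ is not
dense. On each component of $D$, the projection is either not dominant
or generically finite of degree at most $\deg D$. In the second case it
is separable by Lemma \ref{divisor}.3, and hence \'etale over a dense
open subset of $\bP^{r-1}$. This proves the claim.

Put $E=\bP(SS(\cF))$ and take $(x,H)\in E$ with $H\in L\setminus\{o\}$.
By Theorem \ref{beil} and Lemma \ref{divisor}.2, the point $H$ lies on
$D$, and $x^\vee$ is the tangent hyperplane of $D$ at $H$. So there are
only finitely many such pairs. By transversality, $x^\vee$ does not
contain $L$. Since it contains $H$, it does not contain $o$. In other
words, $x$ does not lie at infinity.

If $x$ is a critical point of $h|_U$, then $(x,\{h=h(x)\})$ lies in $E$
by the property (b). Hence the critical scheme is finite.

Let $\bar h:Q'\to\bA^1$ be the base change of $\pi^\vee$ to
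$L\setminus\{o\}$. It is a proper morphism which extends
$h:\bA^r\to\bA^1$. The pull-back of $\cF[-e]$ to $Q'$ is the extension
by zero of the constant sheaf on $U$. By Theorem \ref{beil} and the
description of $E$ above, $\bar h$ is locally acyclic relatively to this
sheaf at every point at infinity. On $\bA^r$ it is locally acyclic
outside the critical points, since there $h|_U$ is smooth. For
$c\in k$, proper base change therefore gives a distinguished triangle
$$R\Gamma_c(U_c,\La)\longrightarrow R\Gamma_c(U_{\bar\eta},\La)
\longrightarrow\bigoplus_xR\Phi_x(\La)\longrightarrow.$$
Here $U_c$ and $U_{\bar\eta}$ are fibres of $h|_U$, the sum is over the
critical points in $U_c$, and $R\Phi$ denotes vanishing cycles.

By Lemma \ref{divisor}.1, the wild inertia group at every point of $L$,
including $o$, acts trivially on $H^*_c(U_{\bar\eta},\La)$. Taking
invariants under a pro-$p$ group is exact on $\La$-modules. So the wild
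inertia group at $c$ acts trivially on the cohomology of each
$R\Phi_x(\La)$.

Deligne's Milnor formula \cite[Th\'eor\`eme 2.4]{De} states that the
alternating sum of the dimensions plus the Swan conductors of the groups
$R^i\Phi_x(\La)$ is $(-1)^{e-1}\mu_x$. Here $\mu_x$ is the length of the
critical scheme at $x$. The Swan conductors vanish, and
$\chi(U_\eta)=\chi_1$. Thus
$$\chi(U_c)-\chi_1=(-1)^e\sum_{x\in U_c}\mu_x.$$
We conclude by applying (\ref{gos}) to $R(h|_U)_!\La$ on $\bA^1$, where
again no Swan conductor contributes.
\end{proof}

\begin{remark}
For the plane curve $y=x^p$ we have
$(\chi_0,\chi_1,\chi_2)=(1,p,0)$, and a general linear form has no
critical point. So the constant $4$ in (\ref{hyp}) cannot be replaced by
any number less than $1$.
\end{remark}

We iterate the formula for a hypersurface. Let $k$ be any field of
characteristic $p$. Let $g\in k[x_1,\dots,x_r]$ be of degree at most
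$\delta$. We call $g$ \emph{non-singular} if $g$ and its partial
derivatives have no common zero over $\bar k$. Take vectors
$v_0,\dots,v_r$ of $r$ indeterminates each, and further indeterminates
$w_1,\dots,w_r$. For $1\le i\le r$, we put
$g_i(z_1,\dots,z_i)=g(v_0+z_1v_1+\dots+z_iv_i)$. We consider the system
\begin{equation}\label{lagrange}
g_i=0,\qquad y\,\frac{\partial g_i}{\partial z_j}=w_j
\quad(1\le j\le i)
\end{equation}
of $i+1$ equations in the unknowns $y,z_1,\dots,z_i$ over $k(v,w)$.

\begin{corollary}\label{hyper}
Assume that $g$ is non-singular and that $p>4B(r,\delta)$. Then
{\rm(\ref{lagrange})} defines a finite scheme. If $\alpha_i$ is its
degree over $k(v,w)$, we have
$$\chi(V(g))=\sum_{i=1}^r(-1)^{i-1}\alpha_i.$$
\end{corollary}
\begin{proof}
We may assume that $g$ is not constant. Let $U_i=V(g_i)\subset\bA^i$,
over an algebraic closure of $k(v)$. This is the section of $V(g)$ by a
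generic affine subspace of dimension $i$. By Bertini's theorem, $g_i$ is
non-singular. Since $dg_i$ vanishes nowhere on $U_i$, forgetting $y$
identifies the scheme (\ref{lagrange}) with the critical scheme of
$\sum w_jz_j$ on $U_i$.

For $i=1$, we get $\alpha_1=\chi(U_1)$. Let $i\ge2$. A general
hyperplane section of $U_i$ has the same Euler--Poincar\'e
characteristic as $U_{i-1}$. By (\ref{katz}), the assumption (\ref{hyp})
holds for $U_i$ with $B=B(r,\delta)$. The conclusion of Theorem
\ref{polar} passes from a general linear form to the generic one by
constructibility. So $\chi(U_i)-\chi(U_{i-1})=(-1)^{i-1}\alpha_i$. We
sum these equalities and use $\chi(U_r)=\chi(V(g))$.
\end{proof}

\subsection{Degree of a finite complete intersection}
The system (\ref{lagrange}) may have infinitely many solutions at
infinity. We compute its degree by a deformation, following the idea of
J.~Canny's generalised characteristic polynomial \cite{Ca}.

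Let $K$ be a field. Let $\phi_1,\dots,\phi_n\in K[z_1,\dots,z_n]$ be
polynomials of degree at most $\delta$ which define a finite scheme of
degree $\alpha$. The algebra
$$A=K[\tau][z_1,\dots,z_n]/(z_1^{\delta+1}-\tau\phi_1,\dots,
z_n^{\delta+1}-\tau\phi_n)$$
is free over $K[\tau]$. A basis is given by the monomials whose
exponents are all at most $\delta$. Let $u_1,\dots,u_n$ be
indeterminates. We denote by $P\in K[u,\tau,T]$ the characteristic
polynomial, in the variable $T$, of multiplication by $\sum u_iz_i$ on
$A[u]$.

\begin{lemma}\label{length}
The coefficient of the highest power of $\tau$ in $P$ has degree
$\alpha$ in $T$.
\end{lemma}
\begin{proof}
Put $\varepsilon=1/\tau$, $O=\bar K[[\varepsilon]]$ and
$$C=O[z]/(\varepsilon z_i^{\delta+1}-\phi_i;\ 1\le i\le n).$$
Both fibres of $C$ over $O$ are finite, and $C$ is defined by $n$
equations in $n$ variables. So $C$ is flat and quasi-finite over $O$.
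Since $O$ is henselian, we have $C=C'\times C''$, where $C'$ is free of
rank $\alpha$ and $C''$ has empty special fibre. A geometric point
$\zeta$ of the generic fibre has integral coordinates if and only if it
belongs to $C'$.

We have $P=\prod_\zeta(T-\sum u_i\zeta_i)$, where the points are counted
with multiplicity. Scale each factor so that its coefficients are
integral and not all in the maximal ideal, and reduce it. The result has
degree $1$ in $T$ if $\zeta$ is integral. Otherwise it is a non-zero
linear form in $u$. Up to a non-zero scalar, the product of these
reductions is the coefficient in the statement.
\end{proof}

\section{Proof of the complexity bound}
In this section, $p$ is given in binary, and polynomials are given as
lists of monomials with coefficients. We assume $\delta\ge2$ and
$r\ge1$.

\subsection{Large characteristic}
\begin{proposition}\label{large}
Let $g\in\bF_p[t_1,\dots,t_m,x_1,\dots,x_r]$ have total degree at most
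$\delta$. Assume that $g$ is non-singular over $\bF_p(t)$ and that
$p>4B(r,\delta)$. Then $\chi(V(g))$, taken over $\bF_p(t)$, is
computable within size $\delta^{(m+r)^3}\log p$.
\end{proposition}
\begin{proof}
By Corollary \ref{hyper} and Lemma \ref{length}, it is enough to compute
the polynomial $P$ for each system (\ref{lagrange}). Such a system has
$n\le r+1$ unknowns, which we rename $z_1,\dots,z_n$. Its equations have
degree at most $\delta$ in the unknowns, and degree at most $\delta$ in
the parameters $t,v,w$.

We define a linear operator $\Theta$ on the polynomials of degree at
most $n\delta+1$ in $z$. It fixes the basis monomials of $A$. It sends
any other monomial $z^a$ to $\tau\phi_iz^a/z_i^{\delta+1}$, where $i$ is
the least index with $a_i>\delta$. This replacement lowers the degree
and preserves the class in $A$. So $\Theta^{n\delta+1}$ expresses every
monomial of degree at most $n\delta+1$ in the basis. It therefore gives
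the matrix of multiplication by $\sum u_iz_i$.

The matrix of $\Theta$ has order $\binom{n\delta+1+n}{n}=\delta^{O(r)}$.
The multiplication matrix has order $(\delta+1)^n$. Its entries have
degree $O(r\delta^2)$ in the $O(m+r^2)$ variables $t,v,w,u,\tau$. The
facts in subsection \ref{parallel} apply with $\mu=\delta^{O(r)}$,
$\nu=O(m+r^2)$ and $L=(\delta(m+r))^{O(1)}\log p$. They give the stated
size.
\end{proof}

\subsection{Small characteristic}
The formula (\ref{count}) below is a variant of
\cite[Theorem 3.1]{Ha}. We give its short proof.

\begin{lemma}\label{finite}
Let $g\in\bF_p[x_1,\dots,x_r]$ have degree at most $\delta$. Then
$\chi(V(g))$ is computable within size $(p\delta^r)^r$.
\end{lemma}
\begin{proof}
Put $B=B(r,\delta)$, $\lambda=2rB+1$ and $\Delta=\delta\lambda^2$. These
numbers are $\delta^{O(r)}$. We first compute the number $N_a$ of points
of $V(g)$ over $\bF_{p^a}$, for $1\le a\le2B$. Since $N_a<p^\lambda$, it
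is enough to know it modulo $p^\lambda$. The affine space is the union
of $2^r$ disjoint coordinate tori. We explain how to find the number
$N_a^*$ of zeros in the open torus. The other tori are treated in the
same way after setting some variables equal to $0$.

Lift $g$ to $\bZ[x]$. Let $x$ run through the $r$-tuples of
$(p^a-1)$-th roots of unity in the Witt ring $W(\bF_{p^a})$. The product
$\prod_{i=0}^{a-1}g(x^{p^i})$ is the norm of $g(x)$ to $\bZ_p$. Let
$\gamma(x)$ be its $(p-1)$-th power. Modulo $p$, it is $0$ if $x$
reduces to a zero of $g$, and $1$ otherwise. Accordingly,
$(1-\gamma(x)^\lambda)^\lambda$ is congruent to $1$ or to $0$ modulo
$p^\lambda$. With $G_j=g^{(p-1)\lambda j}$, we get
$$N_a^*\equiv\sum_{j=0}^\lambda(-1)^j\binom\lambda j
\sum_x\Gamma_j(x)\pmod{p^\lambda},\qquad
\Gamma_j(x)=\prod_{i=0}^{a-1}G_j(x^{p^i}).$$
The inner sum is $(p^a-1)^r$ times the sum of the coefficients of the
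monomials $x^{(p^a-1)w}$ in $\Gamma_j$. Only multi-indices with
$|w|\le\Delta$ occur, because $\deg G_j\le(p-1)\Delta$.

Define $\Psi(\sum c_wx^w)=\sum c_{pw}x^w$. The operator
$M_j:f\mapsto\Psi(G_jf)$ preserves the polynomials of degree at most
$\Delta$. We have $M_j^a(f)=\Psi^a(\Gamma_jf)$. Taking the trace in the
monomial basis, we obtain
\begin{equation}\label{count}
N_a^*\equiv(p^a-1)^r\sum_{j=0}^\lambda(-1)^j\binom\lambda j
{\rm Tr}(M_j^a)\pmod{p^\lambda}.
\end{equation}
The polynomials $G_j$ have $r$ variables, are products of at most
$p\lambda^2$ factors and have degree at most $p\Delta$. The integer
matrices $M_j$ have order at most $(\Delta+1)^r$, and $a\le2B$. So all
the $N_a$ are computable within the stated size.

By the Grothendieck trace formula and (\ref{katz}), we can write
$N_a=\sum_{i=1}^\rho c_i\beta_i^a$ with $\rho\le B$. Here the $\beta_i$
are distinct and non-zero, the $c_i$ are non-zero integers, and
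$\sum c_i=\chi(V(g))$. Put $N_0=\sum c_i$ and
$D_b=\det(N_{i+j})_{1\le i,j\le b}$, with $D_0=1$. We have
$$D_\rho=\prod_ic_i\beta_i^2\prod_{i<j}(\beta_i-\beta_j)^2\ne0,$$
and $D_b=0$ for $b>\rho$. Thus $D_0,\dots,D_B$ determine $\rho$. The
relation $\det(N_{i+j})_{0\le i,j\le\rho}=0$ is a linear equation for
$N_0$ with leading coefficient $D_\rho$. One more determinant and one
division of integers give $N_0$.
\end{proof}

\begin{proposition}\label{small}
Let $g\in\bF_p[t_1,\dots,t_m,x_1,\dots,x_r]$ have total degree at most
$\delta$, and assume that $p\le4B(r,\delta)$. Then $\chi(V(g))$, taken
over $\bF_p(t)$, is computable within size $\delta^{(m+r)^3}$.
\end{proposition}
\begin{proof}
Let $q=p^a$ be the least power of $p$ larger than $4B(r+1,\delta)$. Then
$q=\delta^{O(r)}$. By listing all products of monic polynomials, we find
a monic irreducible $h\in\bF_p[\theta]$ of degree $a$. We identify
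$\bF_q$ with $\bF_p[\theta]/(h)$.

For $0\le j\le m$ and $c_{j+1},\dots,c_m\in\bF_q$, let
$\chi^{(j)}(c_{j+1},\dots,c_m)$ be the Euler--Poincar\'e characteristic
of the scheme
$$g(t_1,\dots,t_j,c_{j+1},\dots,c_m,x)=0$$
over $\bF_q(t_1,\dots,t_j)$. We want $\chi^{(m)}$. Let $j\ge1$. We apply
Lemma \ref{line}.1 over an algebraic closure of
$\bF_q(t_1,\dots,t_{j-1})$ to the family with parameter $t_j$. By
(\ref{katz}), we have $b\le2B(r+1,\delta)<q/2$. Hence
$\chi^{(j)}(c_{j+1},\dots,c_m)$ is the value taken by
$\chi^{(j-1)}(c_j,\dots,c_m)$ for more than half of the elements
$c_j\in\bF_q$. So $m$ rounds of majority votes give $\chi^{(m)}$ from
the $q^m$ numbers $\chi^{(0)}(c)$.

To compute $\chi^{(0)}(c)$, lift $g(c,x)$ to
$\tilde g\in\bF_p[\theta,x]$, of degree less than $a$ in $\theta$. Over
$\bar\bF_p$, the scheme $V(\tilde g,h)\subset\bA^{r+1}$ is the disjoint
union of $a$ conjugates of $V(g(c,x))$. Thus
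$$a\,\chi^{(0)}(c)=\chi(V(\tilde g))+\chi(V(h))-\chi(V(\tilde gh)).$$
The three polynomials have degree at most $\delta+2a=O(r\delta)$. Since
$p=\delta^{O(r)}$, Lemma \ref{finite} computes the right hand side
within size $\delta^{r^3}$.
\end{proof}

\subsection{The general case}
\begin{lemma}\label{few}
Let $X=V(f_1,\dots,f_s)\subset\bA^n$ over a field $K$. Take
indeterminates $\tau_0,\dots,\tau_n$ and put
$F_j=\sum_{i=1}^s\tau_j^{i-1}f_i$. Over $K(\tau_0,\dots,\tau_n)$, the
following hold.
\\1. The schemes $V(F_0,\dots,F_n)$ and $X$ have the same support.
\\2. The polynomial $g=y_0F_0+\dots+y_nF_n-1$ in the $2n+1$ variables
$x,y$ is non-singular, and $\chi(X)=1-\chi(V(g))$.
\end{lemma}
\begin{proof}
1. The geometric components of $V(F_0,\dots,F_{j-1})\setminus X$ are
defined over an algebraic closure of $K(\tau_0,\dots,\tau_{j-1})$. The
element $\tau_j$ is transcendental over this field, so $F_j$ vanishes
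identically on none of them. By induction,
$V(F_0,\dots,F_j)\setminus X$ has dimension at most $n-j-1$. It is
therefore empty for $j=n$.

2. This is Jouanolou's device. On $V(g)$ we have
$\sum y_j\,\partial g/\partial y_j=1$. The projection
$V(g)\to\bA^n\setminus X$ is a product with $\bA^n$ over each open set
$F_j\ne0$. These open sets cover $\bA^n\setminus X$ by 1. Hence
$\chi(V(g))=\chi(\bA^n\setminus X)=1-\chi(X)$.
\end{proof}

\begin{theorem}\label{main}
Let $n,s,d\ge1$, $m\ge0$ and $N=m+n$. Suppose given a prime $p$ and
polynomials $f_1,\dots,f_s\in\bF_p[t_1,\dots,t_m,x_1,\dots,x_n]$ of
total degree at most $d$. Let $X$ be the closed subscheme of $\bA^n$
which they define over $\bF_p(t_1,\dots,t_m)$. Then $\chi(X)$ is
computable within size $(d+s)^{N^3}\log p$. In particular, it is
computable in deterministic time
$$(d+s)^{O(N^3)}(\log p)^{O(1)},$$
and it is computable in work space
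$$\bigl(N+\log(d+s)+\log\log p\bigr)^{O(1)}.$$
\end{theorem}
\begin{proof}
Take the polynomial $g$ of Lemma \ref{few}.2. It has $r=2n+1$ variables
and $m+n+1$ parameters, and its total degree is at most $\delta=d+s$. If
$p>4B(r,\delta)$, we apply Proposition \ref{large}. Otherwise we apply
Proposition \ref{small}. The circuits for the $\delta^{O(r)}$ primes of
the second kind are placed side by side, and the input $p$ selects one
of them.
\end{proof}

\begin{corollary}\label{fields}
1. Let $k$ be a finitely generated field of characteristic $p$, given by
generators and polynomial relations as a finite extension of
$\bF_p(t_1,\dots,t_m)$. The Euler--Poincar\'e characteristic of an
affine or projective scheme over $k$ is computable in space polynomial
in the length of the description of $k$ and of the equations. The
polynomials may be given by straight-line programs.
\\2. Fix $n$. Let $\bF_q$ be given by an irreducible polynomial over
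$\bF_p$. Let $X$ be defined in $\bA^n$ or $\bP^n$ over $\bF_q$ by $s$
equations of degree at most $d$. The degree $-\chi(X)$ of the zeta
function of $X$ is computable in deterministic time polynomial in $d$,
$s$ and $\log q$.
\end{corollary}
\begin{proof}
A closed subscheme of $\bP^n$ is the union of $n+1$ disjoint affine
strata, so we may assume that $X$ is affine. Let $X_0$ and $T_0$ denote
$X$ and ${\rm Spec}\,k$ regarded as schemes over $\bF_p(t)$, the
generators of $k$ being new variables. Up to nilpotents, the geometric
fibre of $X_0$ is a disjoint union of $\chi(T_0)$ conjugates of $X$.
Thus $\chi(X)=\chi(X_0)/\chi(T_0)$. A straight-line program is replaced
by one new variable and one equation of degree at most $2$ for each
instruction. This does not change the scheme. Now 1 follows from Theorem
\ref{main}. In 2 there is one new variable and one new equation, of
degree at most $\log q$, and the theorem applies again.
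\end{proof}

\begin{remark}\label{lower}
In every characteristic the problem is $\#{\rm P}$-hard. Indeed, the
satisfying assignments of a Boolean formula are the points of a finite
scheme with equations of polynomial length. So polynomial time cannot be
expected when the number of variables grows. We do not determine the
exact position of the problem between $\#{\rm P}$ and polynomial space.
In particular, we do not know whether the reduction of \cite{BCL} to
counting solutions has an analogue for small $p$.
\end{remark}

\section{Exponential sums and Swan conductors}
Let $X\subset\bA^n$ be defined over $\bF_p$ by $s$ polynomials of degree
at most $d$. Let $\varphi$ be a further polynomial of degree at most
$d$, and let $X_\eta$ be the generic fibre of $\varphi:X\to\bA^1$. For a
non-trivial character $\psi$ of $\bF_p$, let $\cL_\psi$ be the
Artin--Schreier sheaf on $\bA^1$. We put
$$\chi(X,\varphi)=\chi_c(X_{\bar\bF_p},\varphi^*\cL_\psi),\qquad
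\Sw_0(X,\varphi)=\sum_i(-1)^i\Sw_0H^i_c(X_{\bar\eta},\bQ_\ell).$$
The integer $-\chi(X,\varphi)$ is the degree of the $L$-function of the
sums $\sum_{x\in X(\bF_{p^a})}\psi({\rm Tr}\,\varphi(x))$. It does not
depend on $\ell$. It does not depend on $\psi$ either, because the
$L$-functions for the different $\psi$ are conjugate over $\bQ$.

\begin{corollary}\label{swan}
The integers $\chi(X,\varphi)$ and $\Sw_0(X,\varphi)$ are computable in
polynomial space. For fixed $n$, they are computable in deterministic
time polynomial in $d$, $s$ and $\log p$.
\end{corollary}
\begin{proof}
Put $b=12\cdot2^{n+1}((n+1)d+3)^{n+1}$. By Lemma \ref{few}.1 and
(\ref{katz}), we have $\sigma(X)+\sigma(X_\eta)\le b$ for every $\ell$.
The scheme $X_\eta$ is defined over $\bF_p(t)$ by the additional
equation $\varphi=t$. So Theorem \ref{main} computes $\chi(X_\eta)$.

Let $X_\varphi\to X$ be the covering $y^p-y=\varphi$. Decomposing its
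cohomology by the characters of $\bF_p$, we get
\begin{equation}\label{as}
\chi(X_\varphi)=\chi(X)+(p-1)\chi(X,\varphi).
\end{equation}
Let $X'\subset X\times\bA^1$ be defined by $z\varphi=1$. Choose
$M\in\{b+1,b+2\}$ prime to $p$. By Lemma \ref{line}.2, all slopes of
$H^i_c(X_{\bar\eta},\bQ_\ell)$ at $0$ are less than $M$. After tensoring
with $\cL_\psi(t^{-M})$, they all become $M$, and the Swan conductors at
the other points do not change. Applying (\ref{gos}) on
$\bA^1\setminus\{0\}$ before and after the twist, we obtain
\begin{equation}\label{sw}
\Sw_0(X,\varphi)=\chi(X',z^M)-\chi(X')+M\chi(X_\eta).
\end{equation}
In particular, $\Sw_0(X,\varphi)$ is independent of $\ell$.

Suppose that $p\le b+1$. Then (\ref{as}) and (\ref{sw}) reduce both
problems to Theorem \ref{main}, with at most $n+2$ variables and degrees
at most $b+2$. The number $\log b$ is polynomial in $n$ and $\log d$,
and $b$ is polynomial in $d$ for fixed $n$. This gives both bounds.

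Suppose that $p>b+1$. Choose $\ell$ which generates
$(\bZ/p\bZ)^\times$. For $\rho\le b$, the group $GL_\rho(\bZ_\ell)$ is
an extension of a finite group of order prime to $p$ by a pro-$\ell$
group. Hence every wild inertia group acts trivially on
$H^*_c(X_{\bar\eta},\bQ_\ell)$, and $\Sw_0(X,\varphi)=0$. Tensoring with
$\cL_\psi$ changes all slopes at $\infty$ from $0$ to $1$. By
(\ref{gos}) we get $\chi(X,\varphi)=\chi(X)-\chi(X_\eta)$, and Theorem
\ref{main} computes the right hand side.
\end{proof}

\end{document}
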